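# A short proof of the Navarro–Robinson theorem on root of unity character values

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of a theorem of Navarro and Robinson on irreducible characters of finite $p$-solvable groups whose values on the $p$-singular elements are roots of unity. The only character theory needed is Clifford's theorem, Schur's lemma and orthogonality.

## 1. Introduction

Let $p$ be a prime and let $G$ be a finite group. This note concerns the characters $\chi\in{\rm Irr}(G)$ such that $\chi(x)$ is a root of unity whenever $p$ divides the order of $x$. They are the ordinary analogues of the simple endo-trivial modules. J. Carlson, N. Mazza and J. Thévenaz [CMT] showed that these modules are one-dimensional for solvable groups containing $C_p\times C_p$, and conjectured the same for $p$-solvable groups. G. Navarro and G. R. Robinson settled the conjecture in [NR1], and then obtained the following stronger result in [NR2].

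**THEOREM A** (Navarro–Robinson). *Let $G$ be a $p$-solvable group with ${\bf O}_p(G)=1$ that contains a subgroup $C_p\times C_p$. If the values of a faithful $\chi\in{\rm Irr}(G)$ on the $p$-singular elements are roots of unity, then $\chi$ is linear.*

A group with a faithful linear character is cyclic, so the theorem really says that no such $\chi$ exists. This is what we shall prove.

The proof in [NR2] uses canonical extensions to reduce to groups with a normal $p$-complement. It then argues by induction, using strongly $p$-embedded subgroups and several properties of the Glauberman correspondence. The proof for modules in [NR1] uses a minimal counterexample, tensor factorizations over central extensions, the Green correspondence and Brauer's third main theorem.

We need none of these tools, and there is no induction. Instead, we find a non-central element $y$ and an element $a$ of order $p$, with $ya$ $p$-singular, such that
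$$\chi(ya)\chi(1)=\chi(y)\chi(a).$$
Taking absolute values gives $|\chi(y)|=\chi(1)$, which is impossible for a faithful $\chi$. This part of the argument works in any finite group. (A character is **homogeneous** if it is a multiple of an irreducible character.)

**THEOREM B.** *Let $G$ be a finite group that contains a subgroup $C_p\times C_p$, and let $\chi\in{\rm Irr}(G)$ be faithful, with $|\chi(x)|=1$ for all $p$-singular $x$. If $\chi_M$ is homogeneous for every normal $p'$-subgroup $M$ of $G$, then ${\bf O}_{p'}(G)\subseteq{\bf Z}(G)$.*

The analogue of Theorem B for primitive endo-trivial modules is Lemma 3 of [R], where it is deduced from [NR1]. We go in the opposite direction. When $G$ is $p$-solvable, a generalized character of norm $2$ shows that the homogeneity hypothesis always holds, and Theorem A follows.

Several ideas are taken from [NR1] and [NR2]: working with a chief factor above the center, combining generation by centralizers with the subgroup ${\bf O}_{p'p}(G)$, and using the products $xx^a\cdots x^{a^{p-1}}$. The averaging in Theorem (2.2) is a variant of Problem (3.12) of [I1], and the use of a generalized character of norm $2$ comes from the Brauer–Suzuki theory of exceptional characters. Like both earlier proofs, ours quotes one consequence of the Classification of Finite Simple Groups, namely (c) below. J. Grodal [Gr] has asked whether the Classification can be avoided in the module setting, and we do not answer that question.

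## 2. Proofs

We use the notation of [I1]. Three standard facts about a finite $p'$-group $M$ will be needed.

(a) If $A\cong C_p\times C_p$ acts on $M$, then $M=\langle{\bf C}_M(a)\mid 1\ne a\in A\rangle$ (Theorem 6.2.4 of [G]).

(b) If an element $a$ of order $p$ acts on $M$, then $M=[M,a]\,{\bf C}_M(a)$ (Lemma 4.28 of [I2]).

(c) If $M$ is non-abelian simple, then ${\rm Aut}(M)$ has cyclic Sylow $p$-subgroups (Theorem 7.1.2 of [GLS]).

Our first lemma, which involves no characters, produces the elements $y$ and $a$.

**(2.1) LEMMA.** *Let $A\cong C_p\times C_p$ be a subgroup of $G$, and assume that ${\bf O}_{p'}(G)\not\subseteq{\bf Z}(G)$. Then there are a normal $p'$-subgroup $M$ of $G$ and elements $y\in M-{\bf Z}(G)$ and $1\ne a\in A$ such that every $M$-conjugate of $y$ has the form $y^c$ with $c\in{\bf C}_M(a)$.*

**Proof.** Choose $M$ minimal among the non-central normal $p'$-subgroups of $G$, and let $Z=M\cap{\bf Z}(G)$. Then $M/Z$ is a chief factor of $G$.

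Assume first that $M/Z$ is abelian. By (a), there exist $1\ne a\in A$ and $y\in{\bf C}_M(a)-Z$. If $m\in M$, then $y^m\in yZ$ is fixed by $a$, so $y^m=(y^m)^a=y^{m^a}$. Thus all the elements $m^am^{-1}$ centralize $y$, and they generate $[M,a]$. By (b), we have $M={\bf C}_M(y){\bf C}_M(a)$, as required.

Otherwise, $M/Z=L_1/Z\times\cdots\times L_k/Z$, where the $L_i/Z$ are non-abelian simple groups permuted by $G$. If $i\ne j$, then $[L_i,L_j]\subseteq Z$, so $[L_i',L_j]=1$ by the three subgroups lemma. As $L_i=L_i'Z$, we get $[L_i,L_j]=1$. Let $L=L_1$ and take any $y\in L-Z$. Every $M$-conjugate of $y$ is then of the form $y^x$ with $x\in L$.

If $A$ normalizes $L$, then by (c) some $1\ne a\in A$ acts trivially on $L/Z$. Hence $[L,a]\subseteq Z\subseteq{\bf C}_L(a)$, and $a$ centralizes $L$ by (b). In this case we take $c=x$.

If not, choose $a\in A$ with $L^a\ne L$. The subgroups $L,L^a,\dots,L^{a^{p-1}}$ are distinct, so they centralize one another. Therefore $c=xx^a\cdots x^{a^{p-1}}$ commutes with $a$, and $y^c=y^x$. ∎

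Theorem B is now obtained by averaging over the $M$-class of $y$.

**(2.2) THEOREM.** *Let $G$ contain a subgroup $C_p\times C_p$, and let $\chi\in{\rm Irr}(G)$ be faithful, with $|\chi(x)|=1$ for all $p$-singular $x$. If $\chi_M$ is homogeneous for every normal $p'$-subgroup $M$ of $G$, then ${\bf O}_{p'}(G)\subseteq{\bf Z}(G)$.*

**Proof.** Assume not, and take $M$, $y$ and $a$ from Lemma (2.1). Let $\mathcal X$ be a representation affording $\chi$. Since $\chi_M$ is homogeneous, Schur's lemma shows that each class sum of $M$ is represented by a scalar matrix. Comparing traces, we find that
$$\frac1{|M|}\sum_{m\in M}\mathcal X(y^m)=\frac{\chi(y)}{\chi(1)}\,I .$$
Multiply by $\mathcal X(a)$ and take traces again. Each $y^ma$ equals $y^ca=(ya)^c$ for some $c\in{\bf C}_M(a)$, so we obtain
$$\chi(ya)=\frac{\chi(y)\chi(a)}{\chi(1)} .$$
Both $a$ and $ya$ have order $p$ modulo $M$, so they are $p$-singular. Hence $|\chi(y)|=\chi(1)$, and $\mathcal X(y)$ is a scalar matrix. As $\chi$ is faithful, $y\in{\bf Z}(G)$, contrary to the choice of $y$. ∎

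The next lemma will give us homogeneity.

**(2.3) LEMMA.** *Let $\chi\in{\rm Irr}(G)$ satisfy $|\chi(x)|=1$ for all $p$-singular $x$. Let $a\in G$ have order $p$, and let $M$ be a normal $p'$-subgroup of $G$. Then $p$ does not divide $\chi(1)$, and $a$ fixes at most one irreducible constituent of $\chi_M$.*

**Proof.** Let $\zeta$ be a primitive $p$-th root of unity. In $\mathbb Z[\zeta]$, every character $\psi$ of $\langle a\rangle$ satisfies $\psi(a)\equiv\psi(1)$ modulo $1-\zeta$, and the quotient by this ideal is $\mathbb Z/p\mathbb Z$. Since $\chi(a)\overline{\chi(a)}=1$, it follows that $p\nmid\chi(1)$. It also follows that $\psi(a)\ne0$ whenever $p\nmid\psi(1)$.

Let $H=M\langle a\rangle$, let $\lambda$ be a linear character of $H$ with kernel $M$, and put
$$\Delta=(1_H-\lambda)\chi_H .$$
We have $\lambda=1$ on $M$ and $|\chi|=1$ on $H-M$. Thus $|\Delta|=|1_H-\lambda|$ on all of $H$, and so
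$$[\Delta,\Delta]=[1_H-\lambda,1_H-\lambda]=2 .$$

Now let $\theta$ be an $a$-invariant irreducible constituent of $\chi_M$. By Clifford's theorem, the irreducible characters of $H$ over $\theta$ restrict to multiples of $\theta$. Let $\psi$ be the part of $\chi_H$ lying over $\theta$. Then $\psi(1)=[\chi_M,\theta]\theta(1)$, which divides $\chi(1)$ by Clifford's theorem applied in $G$. Hence $\psi(a)\ne0$.

Multiplication by $\lambda$ does not change restrictions to $M$, so the part of $\Delta$ lying over $\theta$ is $(1_H-\lambda)\psi$. This generalized character is non-zero at $a$ and zero at $1$, so it has at least two irreducible constituents. Different choices of $\theta$ give disjoint sets of constituents. Since $[\Delta,\Delta]=2$, there is at most one such $\theta$. ∎

Our last result shows that the hypotheses of Theorem A cannot all hold, and so proves it.

**(2.4) THEOREM.** *Let $G$ be a $p$-solvable group with a subgroup $A\cong C_p\times C_p$, and let $\chi\in{\rm Irr}(G)$ be faithful, with $|\chi(x)|=1$ for all $p$-singular $x$. Then ${\bf O}_{p'}(G)\subseteq{\bf Z}(G)$ and ${\bf O}_p(G)>1$.*

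**Proof.** Let $A\subseteq S\in{\rm Syl}_p(G)$, let $N={\bf O}_{p'}(G)$, and let $K={\bf O}_{p'p}(G)$. Then $K=NP$, where $P=S\cap K$. Also $P>1$, because $G$ is $p$-solvable of order divisible by $p$.

Let $M$ be a normal $p'$-subgroup of $G$, and let $\Omega$ be the set of irreducible constituents of $\chi_M$. By Clifford's theorem, $G$ is transitive on $\Omega$ and $|\Omega|$ divides $\chi(1)$. By Lemma (2.3), $|\Omega|$ is prime to $p$, so $S$ fixes some $\theta\in\Omega$. If $1\ne a\in A$, the same lemma shows that $\theta$ is the only fixed point of $a$ in $\Omega$, and therefore ${\bf C}_N(a)$ fixes $\theta$. By (a), $N$ fixes $\theta$, and hence so does $K=NP$.

Since $K$ is normal in $G$, it fixes every member of $\Omega$. But $K$ contains an element of order $p$, so $|\Omega|=1$ by Lemma (2.3). Thus $\chi_M$ is homogeneous.

Theorem (2.2) now gives $N\subseteq{\bf Z}(G)$. Then $K=N\times P$, and $1<P={\bf O}_p(K)\subseteq{\bf O}_p(G)$. ∎

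At the end of [NR2], the theorem of [NR1] on simple endo-trivial modules is derived from Theorem A by lifting to characteristic zero. The argument above therefore also gives another proof of the conjecture of Carlson, Mazza and Thévenaz.

## REFERENCES

[CMT] J. F. Carlson, N. Mazza, J. Thévenaz, Endotrivial modules for $p$-solvable groups, Trans. Amer. Math. Soc. **363** (2011), 4979–4996.

[G] D. Gorenstein, *Finite Groups*, 2nd ed., Chelsea, New York, 1980.

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Math. Surveys Monogr. **40.3**, Amer. Math. Soc., Providence, 1998.

[Gr] J. Grodal, Endotrivial modules for finite groups via homotopy theory, J. Amer. Math. Soc. **36** (2023), 177–250; arXiv:1608.00499.

[I1] I. M. Isaacs, *Character Theory of Finite Groups*, AMS Chelsea, Providence, 2006.

[I2] I. M. Isaacs, *Finite Group Theory*, Grad. Stud. Math. **92**, Amer. Math. Soc., Providence, 2008.

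[NR1] G. Navarro, G. R. Robinson, On endo-trivial modules for $p$-solvable groups, Math. Z. **270** (2012), 983–987; arXiv:1007.3442.

[NR2] G. Navarro, G. R. Robinson, Irreducible characters taking root of unity values on $p$-singular elements, Proc. Amer. Math. Soc. **140** (2012), 3785–3792; arXiv:1012.2018.

[R] G. R. Robinson, On simple endotrivial modules, Bull. London Math. Soc. **43** (2011), 712–716; arXiv:1007.4963.
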